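\documentclass[a4paper,11pt,reqno]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[citecolor=blue,colorlinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\setR}{\mathbb{R}}
\newcommand{\di}{\mathop{}\!\mathrm{d}}
\newcommand{\dist}{\mathsf{d}}
\newcommand{\meas}{\mathfrak{m}}
\newcommand{\Ch}{\mathsf{Ch}}
\newcommand{\En}{\mathsf{E}}
\newcommand{\rmD}{\mathrm{D}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\one}{\mathbf{1}}
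\newcommand{\Cb}{\mathrm{C_b}}
\newcommand{\Cbs}{\mathrm{C_{bs}}}
\newcommand{\Lipb}{\mathrm{Lip_b}}
\newcommand{\Lipbs}{\mathrm{Lip_{bs}}}
\newcommand{\Lipa}{\operatorname{Lip}_a}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{A short proof of the stability of Sobolev and $BV$ energies\\ under uniform Ricci bounds from below}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Ambrosio and Honda on the convergence of $p$-Cheeger energies along convergent sequences of $RCD(K,\infty)$ spaces, including the total variation and variable exponents $p_i\to p\in[1,\infty)$. Two steps of the heat flow turn a bounded function into a Lipschitz function with a Lipschitz upper gradient, and such pairs pass to the limit by the Arzel\`a--Ascoli theorem. No earlier stability result is used, not even the case $p=2$. The argument gives Mosco convergence without isoperimetric assumptions. Compactness, continuity of the $p$-spectral gap and local convergence of gradients follow as corollaries.
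\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is the behaviour of Sobolev and $BV$ energies along a sequence of $RCD(K,\infty)$ spaces converging in the measured Gromov--Hausdorff sense. We use the extrinsic formulation of \cite{GMS}: the metric space $(X,\dist)$ is fixed, and the reference measures $\meas_i$ converge weakly to $\meas$.

Ambrosio and Honda proved in \cite[Theorem~8.1]{AH} that, if $p_i\to p$ in $[1,\infty)$, the $p_i$-Cheeger energies $\Ch^i_{p_i}$ of $\meas_i$ $\Gamma$-converge to the $p$-Cheeger energy $\Ch_p$ of $\meas$. They obtained Mosco convergence for spaces of unit mass with a common isoperimetric profile. For $p=1$ the energy is the total variation, so the result contains their stability theorem for $BV$ functions \cite[Theorem~6.4]{AH}. The difficult part is the inequality
\begin{equation}\label{eq:intro}
\Ch_p(f)\le\liminf_{i\to\infty}\Ch^i_{p_i}(f_i).
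\end{equation}
We give a direct proof of the whole theorem, see Theorem~\ref{thm:main}. It yields \eqref{eq:intro} for every weakly convergent sequence $(f_i)$, with no assumption on masses or isoperimetric profiles.

The proof in \cite{AH} starts from the case $p=2$ and from the convergence of the heat flows. These were established in \cite{GMS} through the stability of the entropy and of its slope. The case $p=2$ is then localized by means of the convergence theorem for gradient derivations of \cite{AST} and of a duality formula for $\int|\nabla f|\di\meas$, and the other exponents are deduced from the localized statement. See also the survey \cite[Section~6.5]{Gigli}. In finite dimension the isoperimetric assumption was removed by Nobili and Violo \cite{NV}, again using the stability of the heat flow. A different, Lagrangian proof for fixed exponents is due to Nobili, Renzi and Vitillaro \cite{NRV}. It combines the characterization of the energies by test plans with the construction of polygonal Wasserstein interpolations in the approximating spaces. It has the merit of covering essentially non-branching $CD(K,N)$ spaces of finite mass, which our method does not. For local curvature bounds and $p=2$ see \cite{ANRV}.

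\smallskip\noindent
{\bf The argument.} Since $\Ch_p$ is defined by relaxation, to prove \eqref{eq:intro} it suffices to exhibit Lipschitz functions close to $f$ with the right energy. It does not matter whether they come from the heat flow of the limit space. Suppose for simplicity that $K=0$ and that the $f_i$ are Lipschitz and uniformly bounded. For fixed $t>0$ set
$$
u_i=h^i_{2t}f_i,\qquad G_i=h^i_t\bigl(\lip(h^i_tf_i)\bigr),
$$
where $h^i$ is the heat flow of $\meas_i$. The inner step of the flow makes the slope bounded, and the outer step makes $G_i$ Lipschitz. Thus both $u_i$ and $G_i$ are $\Lambda$-Lipschitz, with $\Lambda$ independent of $i$. The Bakry--\'Emery estimate gives $\|G_i\|_{L^{p_i}}\le\|\lip f_i\|_{L^{p_i}}$ and
$$
|u_i(x)-u_i(y)|\le \dist(x,y)\bigl(G_i(x)+\Lambda\dist(x,y)\bigr)\qquad\text{on }\supp\meas_i.
$$
This inequality contains no derivatives, so it survives pointwise limits $u_i\to u$, $G_i\to G$. It bounds the asymptotic Lipschitz constant of $u$ by $G$. Since $u$ is within $O(\sqrt t)$ of $f$, we get \eqref{eq:intro}. All exponents are treated at once, and no curvature property of the limit space is needed.

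\smallskip\noindent
{\bf Tools and credits.} The results we quote are stated in Sections~\ref{sec:2} and~\ref{sec:4}. Those used for Theorem~\ref{thm:main} concern a single space. The deepest is Savar\'e's $L^1$ gradient estimate \cite{Savare}, which is also an ingredient of \cite{AH}. The closest precedent for the smoothing step is the paper \cite{GH} of Gigli and Han, who use continuous gradient bounds for the heat flow to compare weak gradients with different exponents on a fixed space. Equi-Lipschitz extensions of heat semigroups to the ambient space were used by Suzuki \cite{Suzuki} to study convergence of Brownian motions. Carrying upper gradient inequalities through Gromov--Hausdorff limits is familiar from the stability of Poincar\'e inequalities \cite{Cheeger,Keith}. The idea of truncating and then applying the heat flow, the use of Ledoux's estimate \cite{Ledoux} and the construction of recovery sequences come from \cite{AH}. Our contribution is to pass to the limit in the pair $(u_i,G_i)$, which replaces all the stability theory recalled above.

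\smallskip\noindent
{\bf Organization of the paper.} Sections~\ref{sec:2} and~\ref{sec:3} fix the definitions of the energies and of convergence. Section~\ref{sec:4} contains the smoothing lemma, and Section~\ref{sec:5} the main theorem. The last two sections are not needed for its proof. They recover by the same method the compactness theorem, the continuity of the spectral gaps for finite exponents, and the local convergence of gradients of \cite{AH}.

\section{Notation and basic setting}\label{sec:2}

\noindent{\bf Metric concepts.} The metric space $(X,\dist)$ is complete and separable. The subscripts ${\rm b}$ and ${\rm bs}$ in $\Cb$, $\Cbs$, $\Lipb$, $\Lipbs$ stand for ``bounded'' and ``bounded, with bounded support''. The slope and the asymptotic Lipschitz constant are
$$
\lip v(x)=\limsup_{y\to x}\frac{|v(y)-v(x)|}{\dist(x,y)},\qquad
\Lipa v(x)=\lim_{r\downarrow0}\Lip\bigl(v|_{B_r(x)}\bigr),
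$$
both set to $0$ at isolated points. The second is upper semicontinuous and dominates the first. We fix $\bar x\in X$ and put
$$
B_R=B_R(\bar x),\qquad \chi_R=\bigl(2-R^{-1}\dist(\cdot,\bar x)\bigr)^+\wedge1,\qquad T_Nv=(v\wedge N)\vee(-N).
$$
If $v$ is Lipschitz and $D$ is either $\lip$ or $\Lipa$, then
\begin{equation}\label{eq:cut}
D(T_Nv)\le Dv,\qquad D(\chi_Rv)\le\chi_RDv+|v|D\chi_R\le Dv+R^{-1}|v|\one_{B_{3R}}.
\end{equation}
The following elementary variant of McShane's theorem is \cite[Theorem~1.1]{DGP}. It implies that the Cheeger energy depends only on the support of the measure.

\begin{theorem}\label{thm:ext}
If $S\subset X$, every $u\in\Lipb(S)$ has an extension in $\Lipb(X)$ whose asymptotic Lipschitz constant at each point of $S$ equals that of $u$, computed in $S$.
\end{theorem}

\noindent{\bf Measures.} All measures are nonnegative, Borel and finite on bounded sets, and $L^1_\loc$ refers to bounded sets. We always assume that $\meas_i\to\meas$ in duality with $\Cbs(X)$ and that $p_i\to p$ in $[1,\infty)$. We write $S_i=\supp\meas_i$ and $S=\supp\meas$, and we denote by $\|\cdot\|_{q,i}$ and $\|\cdot\|_q$ the norms of $L^q(X,\meas_i)$ and $L^q(X,\meas)$. Discarding the trivial case $\meas=0$, we take $\bar x\in S$. Note that $\sup_i\meas_i(B_R)<\infty$, and that $\liminf_i\meas_i(A)\ge\meas(A)$ for open $A$. In particular every $x\in S$ is a limit of points $x_i\in S_i$.

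\smallskip\noindent
{\bf Cheeger energies.} For $p>1$ and $f\in L^p(X,\meas)$ let
$$
\Ch_p(f)=\inf\Bigl\{\liminf_{n\to\infty}\frac1p\|\Lipa v_n\|_p^p:\ v_n\in\Lipb(X)\cap L^p(X,\meas),\ \|v_n-f\|_p\to0\Bigr\}.
$$
As in \cite{AH}, the total variation $\Ch_1(f)=|\rmD f|(X)$ is defined by the same formula with $p=1$ and with $\lip$ in place of $\Lipa$. The finiteness domains are $H^{1,p}(X,\dist,\meas)$ and $BV(X,\dist,\meas)$. It is convenient to work with
$$
\En_p(f)=\bigl(p\,\Ch_p(f)\bigr)^{1/p}.
$$
An index $i$ marks the objects associated with $\meas_i$.

We recall from \cite{AGS13,AGS14a,ACD} the basic properties of the minimal relaxed slope $|\nabla f|$ of $f\in H^{1,2}(X,\dist,\meas)$. It is local, it satisfies $\En_2(f)=\||\nabla f|\|_2$, and $|\nabla f|\le\lip f$ a.e.\ if $f$ is Lipschitz. It is a.e.\ bounded by every weak $L^2$ limit of $\Lipa v_n$, whenever $v_n\in\Lipb(X)$ converge to $f$ in $L^2$. Finally,
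\begin{equation}\label{eq:density}
\text{there are $v_n\in\Lipb(X)$ with $v_n\to f$ and $\Lipa v_n\to|\nabla f|$ in $L^2(X,\meas)$.}
\end{equation}

The next lemma is routine and holds for any measure. Its last step is the argument of \cite[Proposition~6.2]{AH}, attributed there to Di Marino.

\begin{lemma}\label{lem:relax}
Let $p\in[1,\infty)$ and $f\in L^p(X,\meas)$.
\begin{itemize}
\item[(a)] If $v_n\in\Lipb(X)$ converge to $f$ in $L^1_\loc(X,\meas)$, then $\En_p(f)\le\liminf_n\|\Lipa v_n\|_p$.
\item[(b)] There are $v_n\in\Lipbs(X)$ with $\|v_n-f\|_p\to0$ and $\|\Lipa v_n\|_p\to\En_p(f)$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $v_n$ be as in (a). For fixed $k$, the functions $\chi_kT_kv_n$ converge to $\chi_kT_kf$ in $L^p$, and \eqref{eq:cut} gives
$$
\liminf_{n\to\infty}\|D(\chi_kT_kv_n)\|_p\le\liminf_{n\to\infty}\|Dv_n\|_p+k^{-1}\|f\|_p.
$$
A diagonal argument provides $w_k\in\Lipbs(X)$ with $w_k\to f$ in $L^p$ and $\limsup_k\|Dw_k\|_p\le\liminf_n\|Dv_n\|_p$. This proves (a). Applied to an optimal sequence, it also proves (b) for $p>1$, and (b) with $\lip$ in place of $\Lipa$ for $p=1$.

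To finish the case $p=1$, let $w\in\Lipbs(X)$ have support in $B_R$, and let $v_n$ be given by \eqref{eq:density} for $w$. Then $\chi_Rv_n\to w$ in $L^1$, and $\Lipa(\chi_Rv_n)\le\chi_R\Lipa v_n+|v_n|\Lipa\chi_R$. The right hand side converges in $L^1$ to $\chi_R|\nabla w|\le\lip w$. Another diagonal argument gives (b).
\end{proof}

\section{Convergence of functions}\label{sec:3}

In this section we define convergence for functions living on different measure spaces. For strong convergence we use a formulation in the style of \cite{KS}, which is the same for all exponents.

\begin{definition}\label{def:conv}
Let $f_i\in L^{p_i}(X,\meas_i)$ and $f\in L^p(X,\meas)$. We say that $f_i\to f$ \emph{weakly} if $\sup_i\|f_i\|_{p_i,i}<\infty$ and $\int\varphi f_i\di\meas_i\to\int\varphi f\di\meas$ for all $\varphi\in\Cbs(X)$. We say that $f_i\to f$ \emph{strongly} if for every $\epsilon>0$ there is $v\in\Cbs(X)$ with
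$$
\|f-v\|_p<\epsilon,\qquad\limsup_{i\to\infty}\|f_i-v\|_{p_i,i}<\epsilon.
$$
\end{definition}

Since $\|v\|_{p_i,i}\to\|v\|_p$ for $v\in\Cbs(X)$, strong convergence implies convergence of the norms. By H\"older's inequality it implies weak convergence. Conversely, if $p_i\equiv2$, weak convergence and convergence of the norms give strong convergence, as one sees by expanding $\|f_i-v\|_{2,i}^2$.

\begin{remark}[Comparison with \cite{AH}]\label{rem:compare}
Three notions of strong convergence are used in \cite[Section~3]{AH}:
\begin{itemize}
\item[(i)] for $p_i\equiv p>1$, weak convergence together with convergence of the norms;
\item[(ii)] for $p_i\equiv1$, strong $L^2$ convergence of $\sigma(f_i)$ to $\sigma(f)$, where $\sigma(a)={\rm sign}(a)\sqrt{|a|}$;
\item[(iii)] for variable $p_i$, weak convergence together with the existence, for every $\epsilon>0$, of a splitting $f_i=g_i+r_i$, where $g_i$ is uniformly bounded and converges as in (ii), and $\sup_i\|r_i\|_{p_i,i}<\epsilon$.
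\end{itemize}
Each of them is implied by our strong convergence and implies weak convergence. This is clear for (i). Notion (ii) is equivalent to ours, because
$$
\tfrac12|\sigma(a)-\sigma(b)|^2\le|a-b|\le|\sigma(a)-\sigma(b)|\bigl(|\sigma(a)|+|\sigma(b)|\bigr)
$$
and $v\mapsto\sigma(v)$ is a bijection of $\Cbs(X)$. For (iii), take $g_i=v$ for large $i$, and take a $\Cbs$ approximation of $f_i$ for the remaining indices. Hence Mosco convergence in the sense of Definition~\ref{def:conv} implies both $\Gamma$-convergence and Mosco convergence in the sense of \cite{AH}.
\end{remark}

We shall use the Arzel\`a--Ascoli theorem in the following form.

\begin{lemma}\label{lem:ascoli}
Let $u_i:X\to\setR$ be equibounded and equi-Lipschitz. Along a subsequence, $u_i$ converge pointwise to some $u\in\Lipb(X)$, and for all $\varphi\in\Cbs(X)$
$$
\int|\varphi||u_i-u|\di\meas_i\to0,\qquad\int\varphi u_i\di\meas_i\to\int\varphi u\di\meas,\qquad\|u\|_p\le\liminf_{i\to\infty}\|u_i\|_{p_i,i}.
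$$
\end{lemma}
\begin{proof}
A subsequence converges on a countable dense set, hence everywhere, and uniformly on compact sets. The finite measures $|\varphi|\meas_i$ converge in duality with $\Cb(X)$, so they are tight by Prokhorov's theorem. This gives the first two claims. For the same reason $\int\chi_R|u_i|^{p_i}\di\meas_i\to\int\chi_R|u|^p\di\meas$, and the third claim follows by letting $R\to\infty$.
\end{proof}

\section{Heat flow and Lipschitz upper gradients}\label{sec:4}

In this section $(X,\dist,\meas)$ denotes a single $RCD(K,\infty)$ space, except in Lemma~\ref{lem:ui}. This means that the entropy is $K$-convex along Wasserstein geodesics and that $\Ch_2$ is quadratic. We put $\kappa=\max\{-K,0\}$.

The support $S$ is a length space \cite{Sturm}. The heat flow $h_t$, that is, the $L^2$ gradient flow of $\Ch_2$, is linear and self-adjoint, and it contracts every $L^p$ norm. It is represented by probability kernels, so that $h_tf$ is defined at every point of $S$ when $f$ is bounded and Borel \cite{AGS14b,AGMR}. We need the following estimates, in which Lipschitz constants and slopes are computed in $S$.

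\begin{proposition}[Regularizing properties]\label{prop:heat}
For $t>0$ and $f\in L^2\cap L^\infty(X,\meas)$ one has
\begin{equation}\label{eq:reg}
\Lip(h_tf)\le e^{\kappa t}t^{-1/2}\|f\|_\infty.
\end{equation}
If $f\in\Lipb(S)\cap H^{1,2}(X,\dist,\meas)$, then
\begin{equation}\label{eq:BE}
\lip(h_tf)\le e^{\kappa t}h_t(\lip f)\qquad\text{everywhere on $S$.}
\end{equation}
For every Borel set $A$ and all $x,y\in S$,
\begin{equation}\label{eq:harnack}
\bigl(h_t\one_A(x)\bigr)^2\le h_t\one_A(y)\,\exp\Bigl(\frac{e^{2\kappa t}\dist^2(x,y)}{2t}\Bigr).
\end{equation}
\end{proposition}

For \eqref{eq:reg} see \cite{AGS14b,AGMR} and \cite[Theorem~3.17]{AGS15}. The a.e.\ form of \eqref{eq:BE} is \cite[Corollary~3.5]{Savare}. As the right hand side is continuous, the estimate holds everywhere by \cite[Proposition~3.11]{AGS15}; see also \cite{GH}. Inequality \eqref{eq:harnack} is a case of Wang's Harnack inequality, proved in this setting in \cite[Theorem~3.1]{Li}. In Theorem~\ref{thm:main} it serves only for weakly convergent sequences with $p=1$.

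Ledoux's estimate follows at once from \eqref{eq:reg}. If $f\in\Lipbs(X)$ and $\varphi\in L^2(X,\meas)$ with $|\varphi|\le1$, then
$$
\int\varphi(f-h_tf)\di\meas=\int_0^t\!\!\int\langle\nabla f,\nabla h_s\varphi\rangle\di\meas\di s\le\|\Lipa f\|_1\int_0^te^{\kappa s}s^{-1/2}\di s,
$$
and therefore
\begin{equation}\label{eq:ledoux}
\|h_tf-f\|_1\le2e^{\kappa t}\sqrt t\,\|\Lipa f\|_1.
\end{equation}

\begin{lemma}[Smoothing]\label{lem:smooth}
Given $N>0$ and $t\in(0,1]$, there is $\Lambda=\Lambda(K,N,t)$ with the following property. For every $f\in\Lipbs(X)$ with $|f|\le N$ there are $\Lambda$-Lipschitz functions $u:X\to[-N,N]$ and $G:X\to[0,\Lambda]$ such that:
\begin{itemize}
\item[(a)] $|u(x)-u(y)|\le\dist(x,y)\bigl(G(x)+\Lambda\dist(x,y)\bigr)$ for all $x,y\in S$;
\item[(b)] $G\le e^{2\kappa t}h_{2t}(\Lipa f)$ on $S$, so that $\|G\|_q\le e^{2\kappa t}\|\Lipa f\|_q$ for all $q\in[1,\infty)$;
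\item[(c)] $\|u-f\|_1\le3e^{2\kappa}\sqrt t\,\|\Lipa f\|_1$.
\end{itemize}
\end{lemma}
\begin{proof}
On $S$ define
$$
u=h_{2t}f,\qquad G=e^{\kappa t}h_t\bigl(\lip(h_tf)\bigr).
$$
Statement (b) follows from \eqref{eq:BE}, and (c) from \eqref{eq:ledoux}. Put $a=e^{\kappa}t^{-1/2}\ge1$ and $\Lambda=a^3N$. By \eqref{eq:reg} we have $\Lip(u)\le aN$ and $\lip(h_tf)\le aN$. Hence $G\le a^2N$ and, by \eqref{eq:reg} again, $\Lip(G)\le\Lambda$.

Applying \eqref{eq:BE} to $h_tf$ we get $\lip u\le G$ on $S$. If a curve in $S$ of length $\ell$ joins $x$ to $y$, then $G\le G(x)+\Lambda\ell$ along it, so that $|u(x)-u(y)|\le\ell(G(x)+\Lambda\ell)$. Letting $\ell\downarrow\dist(x,y)$ gives (a). Finally, we extend $u$ and $G$ to $X$ by McShane's theorem, keeping their bounds and Lipschitz constants.
\end{proof}

The last lemma excludes concentration in $L^1$. It is a local version of \cite[Proposition~4.7]{AH}, with \eqref{eq:harnack} in place of the entropy bound used there.

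\begin{lemma}[Equi-integrability]\label{lem:ui}
Let $(X,\dist,\meas_i)$ be $RCD(K,\infty)$ spaces. Let $w_i\in\Lipbs(X)$ vanish outside $B_R$ and satisfy $\|w_i\|_{1,i}+\|\Lipa w_i\|_{1,i}\le C$. Then
$$
\lim_{N\to\infty}\limsup_{i\to\infty}\int_{\{|w_i|>N\}}|w_i|\di\meas_i=0.
$$
\end{lemma}
\begin{proof}
We may assume $w_i\ge0$. The set $A_i=\{w_i>N\}$ has $\meas_i(A_i)\le C/N$. Averaging \eqref{eq:harnack} over $y\in B_R$ gives $(h^i_t\one_{A_i})^2\le c/(N\meas_i(B_R))$ on $S_i\cap B_R$, with $c=c(K,R,t,C)$. By self-adjointness and \eqref{eq:ledoux},
$$
\int_{A_i}w_i\di\meas_i\le\int w_i\,h^i_t\one_{A_i}\di\meas_i+\|h^i_tw_i-w_i\|_{1,i}
\le C\Bigl(\frac{c}{N\meas_i(B_R)}\Bigr)^{1/2}+2Ce^{\kappa t}\sqrt t.
$$
Since $\liminf_i\meas_i(B_R)>0$, it suffices to let $i\to\infty$, then $N\to\infty$, and then $t\downarrow0$.
\end{proof}

\section{Mosco convergence of $p$-Cheeger energies}\label{sec:5}

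From now on the spaces $(X,\dist,\meas_i)$ are $RCD(K,\infty)$. By Remark~\ref{rem:compare}, the following theorem contains Theorems~6.4 and~8.1 of \cite{AH}.

\begin{theorem}[Mosco convergence]\label{thm:main}
Let $(X,\dist,\meas_i)$ be $RCD(K,\infty)$ spaces with $\meas_i\to\meas$ in duality with $\Cbs(X)$, and let $p_i\to p$ in $[1,\infty)$.
\begin{itemize}
\item[(a)] If $f_i\in L^{p_i}(X,\meas_i)$ converge weakly to $f\in L^p(X,\meas)$, then
$$\Ch_p(f)\le\liminf_{i\to\infty}\Ch^i_{p_i}(f_i).$$
\item[(b)] Every $f\in L^p(X,\meas)$ is the strong limit of functions $f_i\in L^{p_i}(X,\meas_i)$ with
$$\Ch_p(f)=\lim_{i\to\infty}\Ch^i_{p_i}(f_i).$$
\end{itemize}
\end{theorem}

The passage to the limit takes place in the next proposition.

\begin{proposition}\label{prop:key}
Let $f_i\in\Lipbs(X)$ vanish outside a fixed ball and converge weakly to $f$, and assume that $L=\liminf_i\|\Lipa f_i\|_{p_i,i}$ is finite. Then for every $\epsilon>0$ there is $u\in\Lipb(X)$ with
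$$
\|u-f\|_1\le\epsilon,\qquad\|\Lipa u\|_p\le(1+\epsilon)L.
$$
\end{proposition}
\begin{proof}
Pass to a subsequence along which $L$ is a limit. By H\"older's inequality, $\|f_i\|_{1,i}+\|\Lipa f_i\|_{1,i}\le C$ for some $C$. Choose $N$ such that
\begin{equation}\label{eq:trunc}
\limsup_{i\to\infty}\|f_i-T_Nf_i\|_{1,i}\le\epsilon/2.
\end{equation}
For $p>1$ this is possible because $\|f_i-T_Nf_i\|_{1,i}\le N^{1-p_i}\|f_i\|_{p_i,i}^{p_i}$, and for $p=1$ because of Lemma~\ref{lem:ui}. Then choose $t\in(0,1]$ so small that $3e^{2\kappa}\sqrt t\,C\le\epsilon/2$ and $e^{2\kappa t}\le1+\epsilon$.

Let $u_i,G_i$ be given by Lemma~\ref{lem:smooth} for $T_Nf_i$ in the space $(X,\dist,\meas_i)$. The constant $\Lambda$ does not depend on $i$. By Lemma~\ref{lem:ascoli} we may assume that $u_i\to u$ and $G_i\to G$ pointwise, and Lemma~\ref{lem:smooth}(b) gives
$$
\|G\|_p\le\liminf_{i\to\infty}\|G_i\|_{p_i,i}\le(1+\epsilon)L.
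$$
If $\varphi\in\Cbs(X)$ and $|\varphi|\le1$, then Lemma~\ref{lem:smooth}(c) and \eqref{eq:trunc} give
$$
\int\varphi(u-f)\di\meas=\lim_{i\to\infty}\int\varphi(u_i-f_i)\di\meas_i\le\epsilon.
$$
Hence $\|u-f\|_1\le\epsilon$.

Given $x,y\in S$, take $x_i,y_i\in S_i$ converging to them. Since $u_i$ and $G_i$ are equi-Lipschitz, Lemma~\ref{lem:smooth}(a) at $x_i,y_i$ passes to the limit:
$$
|u(x)-u(y)|\le\dist(x,y)\bigl(G(x)+\Lambda\dist(x,y)\bigr)\qquad\forall x,y\in S.
$$
As $G$ is continuous, the asymptotic Lipschitz constant of $u|_S$ is at most $G$. By Theorem~\ref{thm:ext} we can redefine $u$ outside $S$ so that $\Lipa u\le G$ on $S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $p_i\to p$, we may argue with $\En$ in place of $\Ch$.

\smallskip\noindent
{\it $\liminf$ inequality.} We may assume that $\En^i_{p_i}(f_i)$ has a finite limit $L$. By Lemma~\ref{lem:relax}(b), changing $f_i$ by at most $1/i$ in norm, we may also assume that $f_i\in\Lipb(X)$ and $\|\Lipa f_i\|_{p_i,i}\to L$. Let $M=\sup_i\|f_i\|_{p_i,i}$. For each integer $R\ge1$, the functions $\chi_Rf_i$ converge weakly to $\chi_Rf$. By \eqref{eq:cut} and Proposition~\ref{prop:key} with $\epsilon=1/R$, there is $u_R\in\Lipb(X)$ with
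\begin{equation}\label{eq:uR}
\|u_R-\chi_Rf\|_1\le\frac1R,\qquad\|\Lipa u_R\|_p\le\Bigl(1+\frac1R\Bigr)\Bigl(L+\frac MR\Bigr).
\end{equation}
Thus $u_R\to f$ in $L^1_\loc(X,\meas)$, and Lemma~\ref{lem:relax}(a) gives $\En_p(f)\le L$.

\smallskip\noindent
{\it $\limsup$ inequality.} Let $v_n$ be given by Lemma~\ref{lem:relax}(b). The function $\Lipa v_n$ is upper semicontinuous and bounded, with bounded support. Hence, for fixed $n$ and all $k\le n$,
$$
\limsup_{i\to\infty}\|\Lipa v_n\|_{p_i,i}\le\|\Lipa v_n\|_p,\qquad\lim_{i\to\infty}\|v_n-v_k\|_{p_i,i}=\|v_n-v_k\|_p.
$$
Let $n(i)\to\infty$ so slowly that, for large $i$, these relations hold at the index $i$ with $n=n(i)$, up to an error $1/n(i)$. Then $f_i=v_{n(i)}$ satisfies $\limsup_i\En^i_{p_i}(f_i)\le\En_p(f)$, and $\limsup_i\|f_i-v_k\|_{p_i,i}\le\|f-v_k\|_p$ for every $k$. So $f_i\to f$ strongly, and by (a) the energies converge.
\end{proof}

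\begin{remark}
When $p=1$ and $(f_i)$ converges as in (ii) or (iii) of Remark~\ref{rem:compare}, it is uniformly bounded up to an arbitrarily small error, so \eqref{eq:trunc} is immediate. Thus $\Gamma$-convergence, the stability of $BV$ and Mosco convergence for $p>1$ need neither \eqref{eq:harnack} nor Lemma~\ref{lem:ui}.
\end{remark}

\section{Compactness and $p$-spectral gap}\label{sec:6}

In this section we recover Proposition~7.5 and Theorem~9.4 of \cite{AH}. Probability measures $\meas_i$ have a \emph{common isoperimetric profile} if for every $\epsilon>0$ there is $\omega(\epsilon)>0$ such that, for all $i$ and all Borel sets $A$, the bound $\meas_i(A)\le\omega(\epsilon)$ implies $\meas_i(A)\le\epsilon|\rmD\one_A|_i(X)$.

\begin{proposition}[Compactness]\label{prop:compact}
Assume that $\sup_i\bigl(\|f_i\|_{p_i,i}+\En^i_{p_i}(f_i)\bigr)<\infty$ and that
\begin{equation}\label{eq:tight}
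\lim_{R\to\infty}\limsup_{i\to\infty}\int_{X\setminus B_R}|f_i|^{p_i}\di\meas_i=0.
\end{equation}
Then $(f_i)$ has a strongly convergent subsequence. Condition \eqref{eq:tight} follows from the first assumption if $\meas_i(X)=\meas(X)=1$ and the $\meas_i$ have a common isoperimetric profile.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:relax}(b) we may assume that $f_i\in\Lipbs(X)$, with $\|\Lipa f_i\|_{p_i,i}$ bounded. By the chain rule and H\"older's inequality, $|f_i|^{p_i}$ and its asymptotic Lipschitz constant are bounded in $L^1(X,\meas_i)$. The same holds for $|\chi_Rf_i|^{p_i}$.

Fix $\epsilon>0$. By \eqref{eq:tight}, and by Lemma~\ref{lem:ui} applied to $|\chi_Rf_i|^{p_i}$, there are $R$ and $N$ such that $g_i=T_N(\chi_Rf_i)$ satisfies $\limsup_i\|f_i-g_i\|_{p_i,i}\le\epsilon$. Apply Lemma~\ref{lem:smooth} to $g_i$. Since $|u_i-g_i|\le2N$, for small $t$ we have $\sup_i\|u_i-g_i\|_{p_i,i}\le\epsilon$. Let $u$ be a limit of $u_i$ as in Lemma~\ref{lem:ascoli}. As $\chi_{2R}g_i=g_i$, the function $v=\chi_{2R}u\in\Cbs(X)$ satisfies $\limsup_i\|f_i-v\|_{p_i,i}\le2\epsilon$ along a subsequence.

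Taking $\epsilon=1/k$ and a diagonal subsequence, we obtain $v_k\in\Cbs(X)$ with $\limsup_i\|f_i-v_k\|_{p_i,i}\le2/k$. Then $(v_k)$ is a Cauchy sequence in $L^p(X,\meas)$, and $f_i$ converges strongly to its limit.

For the last claim, use tightness to choose $R\geq1$ with $\meas_i(X\setminus B_R)\le\omega(\epsilon)$ for all $i$, and put $w_i=(1-\chi_R)|f_i|^{p_i}$. The coarea inequality \cite{Miranda} gives
$$
\int w_i\di\meas_i=\int_0^\infty\meas_i(\{w_i>s\})\di s\le\epsilon\int_0^\infty|\rmD\one_{\{w_i>s\}}|_i(X)\di s\le\epsilon\|\Lipa w_i\|_{1,i}\le C\epsilon,
$$
with $C$ independent of $i$, $R$ and $\epsilon$.
\end{proof}

For a probability measure $\meas$ set
$$
c_p(f)=\min_{a\in\setR}\|f-a\|_p,\qquad\lambda_{1,p}(X,\dist,\meas)=\inf\bigl\{\En_p(f)^p:\ f\in L^p(X,\meas),\ c_p(f)=1\bigr\},
$$
with $\inf\emptyset=\infty$. For $p=1$ this is Cheeger's constant. The deduction below is the one in \cite{AH}.

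\begin{corollary}
If $\meas_i(X)=\meas(X)=1$ and the $\meas_i$ have a common isoperimetric profile, then $\lambda_{1,p_i}(X,\dist,\meas_i)\to\lambda_{1,p}(X,\dist,\meas)$.
\end{corollary}
\begin{proof}
If $f_i\to f$ strongly, the functions $a\mapsto\|f_i-a\|_{p_i,i}$ are $1$-Lipschitz and equicoercive, and they converge pointwise to $a\mapsto\|f-a\|_p$. Hence $c_{p_i}(f_i)\to c_p(f)$, and Theorem~\ref{thm:main}(b) gives upper semicontinuity. For lower semicontinuity we may assume that the numbers $\lambda_{1,p_i}$ have a finite limit. Take almost minimizers normalized by $\|f_i\|_{p_i,i}=c_{p_i}(f_i)=1$. By Proposition~\ref{prop:compact} a subsequence converges strongly to some $f$ with $c_p(f)=1$, and Theorem~\ref{thm:main}(a) applies.
\end{proof}

\section{Local convergence of gradients}\label{sec:7}

In this section $p_i\equiv2$. We show that Theorem~5.7 and Lemma~5.8 of \cite{AH}, on which the original proof was based, also follow from our construction. Recall that sequences bounded in $L^2(X,\meas_i)$ have weakly convergent subsequences, and that the norm is weakly lower semicontinuous \cite[Section~6]{GMS}. By Theorem~\ref{thm:main} the parallelogram identity passes to the limit, so $\Ch_2$ is quadratic. Hence $\langle\nabla v,\nabla w\rangle$ is defined by polarization for $\meas$ as well \cite{AGS14b,AGMR}.

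\begin{proposition}\label{prop:local}
If $f_i\in H^{1,2}(X,\dist,\meas_i)$ converge weakly to $f$ and $|\nabla f_i|_i$ converge weakly to $\xi$, then $f\in H^{1,2}(X,\dist,\meas)$ and $|\nabla f|\le\xi$ $\meas$-a.e.
\end{proposition}
\begin{proof}
The first claim follows from Theorem~\ref{thm:main}. By \eqref{eq:density} we may replace $f_i$ by bounded Lipschitz functions such that $\Lipa f_i\to\xi$ weakly. Let $u_R$ be as in \eqref{eq:uR}, where in the proof of Proposition~\ref{prop:key} we also require $t\le1/R$. Let $G_i$ and $G$ be the functions built there.

Fix a nonnegative $\psi\in\Lipbs(X)$. By \eqref{eq:ledoux} and the boundedness of $\psi$, we have $\|h^i_{2t}\psi-\psi\|_{2,i}\le Ct^{1/4}$, with $C$ independent of $i$ and $t$. Lemma~\ref{lem:smooth}(b) and \eqref{eq:cut} then give
\begin{align*}
\int\psi\Lipa u_R\di\meas\le\lim_{i\to\infty}\int\psi G_i\di\meas_i
&\le e^{2\kappa t}\limsup_{i\to\infty}\int(h^i_{2t}\psi)\bigl(\Lipa f_i+R^{-1}|f_i|\bigr)\di\meas_i\\
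&\le e^{2\kappa/R}\Bigl(\int\psi\xi\di\meas+C'R^{-1/4}\Bigr),
\end{align*}
with $C'$ independent of $R$. So a weak $L^2(X,\meas)$ limit point $\eta$ of $\Lipa u_R$ satisfies $\eta\le\xi$. On the other hand, $\chi_kT_ku_R\to\chi_kT_kf$ in $L^2$ for every $k$. Minimality and locality of the relaxed slope give $|\nabla f|\le\eta$ a.e.\ on $B_k\cap\{|f|<k\}$, and $k$ is arbitrary.
\end{proof}

\begin{corollary}[Continuity of gradients]
Let $v_i\to v$ and $w_i\to w$ weakly, with bounded energies, and assume that $\Ch^i_2(v_i)\to\Ch_2(v)$. Then $|\nabla v_i|_i\to|\nabla v|$ strongly in $L^2$, and
$$
\lim_{i\to\infty}\int\varphi\langle\nabla v_i,\nabla w_i\rangle_i\di\meas_i=\int\varphi\langle\nabla v,\nabla w\rangle\di\meas\qquad\forall\varphi\in\Cb(X).
$$
If also $\Ch^i_2(w_i)\to\Ch_2(w)$, then $\langle\nabla v_i,\nabla w_i\rangle_i\to\langle\nabla v,\nabla w\rangle$ strongly in $L^1$.
\end{corollary}
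\begin{proof}
Any weak limit point $\xi$ of $|\nabla v_i|_i$ satisfies $\xi\ge|\nabla v|$ and $\|\xi\|_2\le\||\nabla v|\|_2$. So $\xi=|\nabla v|$ and the convergence is strong. In particular $|\nabla v_i|_i^2\to|\nabla v|^2$ strongly in $L^1$.

Let $\varphi\in\Cb(X)$ be nonnegative. For $s\in\setR$, Proposition~\ref{prop:local} gives
$$
\int\varphi|\nabla(v+sw)|^2\di\meas\le\liminf_{i\to\infty}\int\varphi|\nabla(v_i+sw_i)|_i^2\di\meas_i.
$$
Expand both sides. The terms independent of $s$ cancel, and the quadratic ones are $O(s^2)$ uniformly in $i$. Dividing by $|s|$ and letting $s\to0$ from both sides proves the second claim. Under the last assumption, the choice $\varphi=1$ shows that the energies of $v_i\pm w_i$ converge. The first claim applied to $v_i\pm w_i$ and polarization complete the proof.
\end{proof}

\end{document}
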